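# A ground-level clock memory for quantum networks with doubly-ionized lanthanum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubly-ionized lanthanum (La²⁺) has been proposed as a network qubit because it emits at telecom wavelengths. However, the proposed qubit decays in about 15 s and is resonant with the light that generates the photons. We show that the ground level of ¹³⁹La²⁺ contains a qubit with neither defect. Its splitting is first-order insensitive to magnetic field at 0.45(2) mT, with a second-order coefficient of 0.0065(2) Hz/μT², which is 66 to 230 times smaller than that of the proposed qubit. Its radiative lifetime is six hours at room temperature. A second La²⁺ ion can generate 1410-nm photons beside it, without individual addressing, at a calculated scattering error of $2\times10^{-12}$ per attempt.

## I. Introduction

A quantum repeater must hold one entangled qubit while it attempts, many times, to create another [1,2]. Trapped-ion nodes protect the stored qubit by using a second species [3], or by placing it in a metastable level of the same species [4–7]. Focused beams offer a third route, although in a recent Ca⁺ register laser crosstalk limited storage to $10^3$–$10^4$ attempts [8]. A recent proposal for Y⁺ stores a nuclear spin in the ground level and uses metastable levels for operations [9]. The photons in all of these schemes lie outside the telecom bands. Telecom photons have been entangled directly with neutral atoms, using a metastable nuclear spin in Yb [10] and a ground-state spin in Rb [11].

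Olmschenk proposed La²⁺ as an ion with a direct telecom interface [12]. That work identified field-insensitive qubits in the metastable ${}^2D_{5/2}$ level and gave protocols for entangling them with 1410-nm photons. Its preferred qubit has a second-order field sensitivity of 1.5 or 0.43 Hz/μT², depending on whether measured or calculated hyperfine constants are used. Storage is limited by the 15-s lifetime of the level. In addition, the light used for photon generation would destroy such a qubit held in a neighboring ion.

Here we place the memory in the $F=3$ manifold of the ${}^2D_{3/2}$ ground level. This lengthens the radiative lifetime more than a thousandfold, lowers the field sensitivity by about two orders of magnitude, and isolates the memory from photon generation. We use two earlier ideas. Arnold and Barrett noted that the electronic $g$-factor vanishes for $J=3/2$, $I=7/2$, $F=3$, and applied this to an optical clock transition in ⁴³Ca⁺ [13]. The division between a ground-level memory and a metastable cycling transition is that of Ref. [9]. The new results are a finite-field clock qubit within $F=3$ and the demonstration that it is compatible with the telecom interface of Ref. [12]. All results are analytic calculations from published atomic data.

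## II. Atomic structure

The levels ${}^2D_{3/2}$, ${}^2D_{5/2}$, ${}^2F^o_{5/2}$ and ${}^2F^o_{7/2}$ lie at 0, 1603.23, 7195.14 and 8695.41 cm⁻¹ [14]. The predicted lifetimes of the upper three are 15 s, 4.6 μs and 4.4 μs [12,15]. The 1410-nm line ${}^2D_{5/2}\leftrightarrow{}^2F^o_{7/2}$ is closed under electric-dipole decay. The nearest line from the ground level, ${}^2D_{3/2}\leftrightarrow{}^2F^o_{5/2}$ at 1389 nm, is higher in frequency by $\delta=2\pi\times3.087$ THz. We write $\Gamma=(4.6\ \mu\mathrm{s})^{-1}$ for the decay rate of ${}^2F^o_{5/2}$.

The nuclear spin is $I=7/2$. The measured hyperfine constants of the ground level are $A=412(4)$ MHz and $B_{\rm hfs}=105(29)$ MHz [14]. The intervals $\Delta_F$ between the manifolds $F$ and $F-1$ are therefore

$$
\begin{aligned}
\Delta_3&=3A-\tfrac57B_{\rm hfs}=1161\ \text{MHz},\\
\Delta_4&=4A-\tfrac27B_{\rm hfs}=1618\ \text{MHz},\\
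\Delta_5&=5A+\tfrac57B_{\rm hfs}=2135\ \text{MHz}.
\end{aligned}\tag{1}
$$

In a magnetic field $B$ along $z$, the Hamiltonian in frequency units is

$$
H=H_{\rm hfs}+kBJ_z-\gamma BF_z. \tag{2}
$$

Here $\gamma=6.06$ Hz/μT follows from the nuclear moment $2.783\,\mu_N$ [16], and $k=g_J\mu_B/h+\gamma=11.20$ kHz/μT for $g_J=4/5$.

The nonzero matrix elements of $J_z$ are given by [17]

$$
\begin{aligned}
\langle F,m|J_z|F,m\rangle&=m\,\frac{F(F+1)+J(J+1)-I(I+1)}{2F(F+1)},\\
|\langle F,m|J_z|F-1,m\rangle|^2&=\frac{(F^2-m^2)[F^2-(I-J)^2][(I+J+1)^2-F^2]}{4F^2(4F^2-1)}.
\end{aligned}\tag{3}
$$

For $F=2,3,4,5$ the diagonal elements are $-m/2$, $0$, $m/5$ and $3m/10$. The squared elements connecting $2\leftrightarrow3$, $3\leftrightarrow4$ and $4\leftrightarrow5$ are, respectively,

$$
p=\frac{3(9-m^2)}{28},\qquad q=\frac{5(16-m^2)}{84},\qquad s=\frac{7(25-m^2)}{300}. \tag{4}
$$

Within $F=3$ it follows that

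$$
\langle J_z\rangle=0,\qquad \langle J_z^2\rangle=p+q=\frac{23}{12}-\frac{m^2}{6}. \tag{5}
$$

Below, $|F,m\rangle$ denotes a state of ${}^2D_{3/2}$, $|F,m\rangle_{5/2}$ denotes a state of ${}^2D_{5/2}$, and primes denote excited states.

## III. Hyperfine qubit

Because the electronic moment vanishes in $F=3$, the small nuclear Zeeman shift can be balanced against the second-order electronic shift at a low field. Let $x=kB$, and write the energy of $|3,m\rangle$ as $E_m=-\gamma mB+\epsilon$. At fixed $m$, Eq. (2) is tridiagonal. Eliminating the other three states gives the exact equation

$$
\epsilon=\frac{px^2}{\Delta_3+\epsilon+\frac{mx}{2}}-\frac{qx^2}{\Delta_4-\epsilon+\frac{mx}{5}-\dfrac{sx^2}{\Delta_4+\Delta_5-\epsilon+\frac{3mx}{10}}}. \tag{6}
$$

Inserting $\epsilon=\sum_{n\ge2}e_nx^n$ and matching powers yields

$$
\begin{aligned}
e_2&=\frac{p}{\Delta_3}-\frac{q}{\Delta_4},\qquad
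e_3=m\left(\frac{q}{5\Delta_4^2}-\frac{p}{2\Delta_3^2}\right),\\
e_4&=m^2\left(\frac{p}{4\Delta_3^3}-\frac{q}{25\Delta_4^3}\right)-e_2\left(\frac{p}{\Delta_3^2}+\frac{q}{\Delta_4^2}\right)-\frac{qs}{\Delta_4^2(\Delta_4+\Delta_5)}.
\end{aligned}\tag{7}
$$

To second order, and apart from a shift common to all $m$,

$$
E_m=-\gamma mB-am^2B^2,\qquad a=k^2\left(\frac{3}{28\Delta_3}-\frac{5}{84\Delta_4}\right). \tag{8}
$$

Every pair of sublevels with $m_1+m_2<0$ therefore has a field-insensitive point near $B=\gamma/(2a|m_1+m_2|)$, with second-order coefficient $a|m_1^2-m_2^2|$. The least sensitive of these pairs is $|3,0\rangle$ and $|3,-1\rangle$, which we take as the memory qubit.

For this pair, the differences of $e_2$, $e_3$ and $e_4$ are $-0.05550$ GHz⁻¹, $0.2497$ GHz⁻² and $0.2131$ GHz⁻³. With $B$ in μT, the qubit frequency $f=E_{-1}-E_0$ in Hz is

$$
f=6.06\,B-6.961\times10^{-3}B^2+3.51\times10^{-7}B^3+3.4\times10^{-12}B^4+\cdots. \tag{9}
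$$

The omitted terms can be bounded. Since $\|J_z\|=3/2$ and no other manifold is closer to $F=3$ than $\Delta_3$, the eigenvalue $\epsilon$ is analytic for complex $|x|<\rho=\Delta_3/3$, where it satisfies $|\epsilon|<\Delta_3/2$ [18]. Cauchy's estimate then gives $|e_n|\le\Delta_3/(2\rho^n)$. For $B\le452$ μT we have $u=x/\rho<0.0131$, so the errors in $f'$ and $f''/2$ are at most

$$
3k\sum_{n\ge5}nu^{n-1}<0.006\ \text{Hz}/\mu\text{T},\qquad
\frac{9k^2}{\Delta_3}\sum_{n\ge5}\binom n2u^{n-2}<3\times10^{-5}\ \text{Hz}/\mu\text{T}^2.
$$

The displayed terms of Eq. (9) give $f'=+0.010$ Hz/μT at 450 μT and $f'=-0.016$ Hz/μT at 452 μT. The exact derivative therefore vanishes at a field $B_0$ between these values, and

$$
\boxed{B_0=0.45(2)\ \text{mT},\qquad f(B_0)\approx1.35\ \text{kHz},\qquad \tfrac12|f''(B_0)|=0.0065(2)\ \text{Hz}/\mu\text{T}^2.}\tag{10}
$$

The uncertainties come mainly from the hyperfine constants, which determine $a$ to 3%. Equation (2) also omits mixing with ${}^2D_{5/2}$, which lies $\nu_{\rm fs}=48$ THz higher. That mixing changes $\gamma$ by a relative amount of order $(A/\nu_{\rm fs})(\mu_B/h\gamma)\approx2\%$. We include this in the uncertainty of $B_0$; it has no leading-order effect on $a$.

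**Table I.** Magnetic-field sensitivity at the operating field. The last two columns are $|f'|$ and $|f''|/2$. Parentheses in the second row give the values from theoretical hyperfine constants. The Lu⁺ and Yb⁺ qubits are insensitive only at zero field and are shown at typical bias fields.

| Qubit | Field (mT) | First order (Hz/μT) | Second order (Hz/μT²) |
|---|---|---|---|
| La²⁺ ${}^2D_{3/2}$, this work | 0.45 | 0 | 0.0065 |
| La²⁺ ${}^2D_{5/2}$ [12] | 0.18 (0.64) | 0 | 1.5 (0.43) |
| ⁸⁷Rb [19] | 0.32 | 0 | 0.043 |
| ⁴³Ca⁺ [20] | 14.6 | 0 | 0.12 |
| ¹⁷⁶Lu⁺ ${}^3D_1$ [21] | 0.1 | ≈0.4 | ≈0.002 |
| ⁸⁹Y⁺ [9] | any | 2.1 | ≈0 |
| ¹⁷¹Yb⁺ [9] | 0.4 | 25 | 0.031 |

Table I compares Eq. (10) with other qubits. A field error of 0.1 μT shifts the new qubit by 65 μHz. This is about 7 times less than for Rb, 18 times less than for Ca⁺, and hundreds of times less than for the last three entries. The second-order coefficient is also at least 35 times smaller than every value tabulated in Ref. [12]. It is not an absolute record: still lower sensitivities are possible with tesla-scale fields [22], continuous dressing [23], or two-ion encodings [24].

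The qubit cannot decay to a lower electronic level. Its radiative lifetime is set by blackbody excitation to ${}^2D_{5/2}$. By detailed balance, every ground sublevel is excited at the rate

$$
R_{\rm bb}=\frac64\,\frac{1}{15\ \text{s}}\,\frac{1}{e^{2307\,\text{K}/T}-1}. \tag{11}
$$

This is $4.6\times10^{-5}$ s⁻¹ at 300 K, corresponding to six hours, and $10^{-14}$ s⁻¹ at 77 K.

A qubit with a kilohertz splitting could be driven by low-frequency noise. By rotational invariance, Eq. (8) generalizes to $-\gamma\,\mathbf B\cdot\mathbf F-a(\mathbf B\cdot\mathbf F)^2$. A transverse field $b_x$ therefore couples $m$ to $m+1$ with a matrix element of magnitude $|b_x\langle m+1|F_x|m\rangle[\gamma+(2m+1)aB_0]|$. For a flat one-sided noise spectrum $S_B$ along each transverse axis, the golden rule gives the rate out of $|3,0\rangle$ as

$$
R_\perp=12\pi^2\left[(\gamma+aB_0)^2+(\gamma-aB_0)^2\right]S_B. \tag{12}
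$$

The rate out of $|3,-1\rangle$ is five times smaller. Noise of 10 pT/$\sqrt{\text{Hz}}$ gives $R_\perp=1.1\times10^{-6}$ s⁻¹.

The ground level also has an electric quadrupole moment $\Theta$. In the principal axes of the static potential $\Phi$, the interaction is $(\Theta/3)\sum_i\Phi_{ii}J_i^2$. Equation (5) and the Wigner–Eckart theorem reduce this within $F=3$ to

$$
H_Q=-\frac{\Theta}{18}\sum_i\Phi_{ii}F_i^2. \tag{13}
$$

With $\mathbf B$ along the trap axis, the qubit frequency shifts by $-\Theta\Phi_{zz}/(12h)$. For two ions of mass $M$ and charge $2e$ at axial frequency $\omega_z$, the trap and the neighboring ion together give $\Phi_{zz}=M\omega_z^2/e$. We estimate $\Theta$ by the value $2.3\,ea_0^2$ of the larger, isoelectronic Ba⁺ ion [25]. At $\omega_z=2\pi\times0.5$ MHz, this gives $\Theta\Phi_{zz}/h=22$ Hz and a static shift of magnitude 1.8 Hz.

The static potential should be nearly axially symmetric, because Eq. (7) places $|3,-2\rangle$ only 0.16 kHz below $|3,0\rangle$ at $B_0$. Equation (13) couples these states with strength $\sqrt{120}\,\Theta(\Phi_{xx}-\Phi_{yy})/(72h)$. For an asymmetry $|\Phi_{xx}-\Phi_{yy}|=0.1\,\Phi_{zz}$, the coupling is 0.34 Hz and the admixed population is only $5\times10^{-6}$.

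## IV. Photonic entanglement

Consider two La²⁺ ions illuminated equally by every beam. One holds the memory, and the other runs the polarization protocol of Ref. [12]. In that protocol, $\sigma^-$ light at 1410 nm pumps the ion to $|6,-6\rangle_{5/2}$. A $\pi$-polarized pulse then excites it to $|7',-6\rangle$. The decay entangles the photon polarization with $|6,-6\rangle_{5/2}$ and $|6,-5\rangle_{5/2}$. We calculate in turn the effect of this light on the memory, the effect of repumping, and the cost of transferring a qubit into the memory.

Let $\Omega(t)$ be the Rabi frequency that the 1410-nm light would produce on the stretched transition of its own line. The squared dipole moment of a stretched transition is proportional to its decay rate divided by $\omega^3$. The squared Rabi frequency on the stretched 1389-nm transition is therefore $r\Omega^2$, where

$$
r\le\frac{4.4}{4.6}\left(\frac{7092.18}{7195.14}\right)^3<0.92.
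$$

Relative to that transition, the line strengths of ${}^2D_{3/2}$ are $(25/4-J_z^2)/10$ for $\pi$ light and $(5/2\pm J_z)(7/2\pm J_z)/20$ for $\sigma^\pm$ light. Using Eq. (5), their values in $F=3$ are

$$
S_\pi=\frac{13}{30}+\frac{m^2}{60},\qquad S_{\sigma^\pm}=\frac{8}{15}-\frac{m^2}{120}, \tag{14}
$$

up to corrections of a few percent in the $m$ dependence at $B_0$. The vector light shift thus vanishes at leading order.

Since $\delta$ far exceeds the Rabi frequencies, pulse bandwidths and hyperfine intervals, the excited level can be eliminated adiabatically [26]. The light shift is $-r\Omega^2S/(4\delta)$, and the scattering rate is at most $\Gamma r\Omega^2S/(4\delta^2)$. We neglect counter-rotating terms and the ultraviolet lines, which are detuned by more than $100\,\delta$. We also assume that laser noise at the memory resonances is filtered out.

Define $W_\pi$ and $W_\sigma$ as the values of $\int\Omega^2dt$ for each polarization during one attempt. Counting every scattered photon as an error, the error probability and the magnitude of the qubit phase per attempt are

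$$
P\le\frac{r\Gamma}{4\delta^2}\left(\frac{9W_\pi}{20}+\frac{8W_\sigma}{15}\right),\qquad
|\phi|=\frac{r}{240\,\delta}\left|W_\pi-\frac{W_\sigma}{2}\right|. \tag{15}
$$

The excitation pulse drives a transition of relative strength $1/7$. For a $\sin^2$ envelope of duration $t_p=10$ ns, it requires $W_\pi=21\pi^2/(2t_p)=1.0\times10^{10}$ s⁻¹. For optical pumping we allow 0.5 ms at $\Omega=2\pi\times1$ MHz, which gives $W_\sigma=2.0\times10^{10}$ s⁻¹. Then

$$
\boxed{P\approx2\times10^{-12}\ \text{per attempt}.}\tag{16}
$$

Each polarization contributes a phase of about $2\times10^{-6}$ rad. These phases are deterministic and can be calibrated, and they cancel when $W_\sigma=2W_\pi$. Reading out the communication ion for 0.1 s at the pumping intensity gives a memory scattering probability of only $3\times10^{-10}$.

About once every 15 s, the communication ion decays to the ground level and must be recovered. Magnetic-dipole decay from its two qubit states reaches only $|5,-5\rangle$ and $|5,-4\rangle$. Two $\sigma^-$ tones on the 1389-nm transition $F=5\to F'=6$ empty these states. The manifold $F'=6$ can decay only to ground-level $F=5$ or to ${}^2D_{5/2}$, so repumping never feeds the memory manifold. The $LS$ line-strength ratio of $1:14$ and the $\omega^3$ factor give a branching fraction of 3.2% to ${}^2D_{5/2}$. A weak pulse with enough fluence for $n=100$ scattering events in each tone therefore recovers the ion with probability near 95%.

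The memory resonance nearest to this light is $F=3\to F'=4$. With $A'=319(2)$ MHz and $B'_{\rm hfs}=-2(53)$ MHz for ${}^2F^o_{5/2}$ [14], the detuning is

$$
\frac{\Delta_r}{2\pi}=\left(9A+\tfrac37B_{\rm hfs}\right)-\left(11A'+\tfrac{11}{20}B'_{\rm hfs}\right)=245(53)\ \text{MHz}. \tag{17}
$$

The next resonance is 1.03 GHz away. Each tone has $\int\Omega_r^2dt=n\Gamma$, where $\Omega_r$ is its stretched-transition Rabi frequency. Since the total line strength is at most one, the memory scatters with probability at most

$$
2n\left(\frac{\Gamma}{2\Delta_r}\right)^2=1\times10^{-6}
$$

per pulse. The accompanying phase is of order $2n\Gamma/(4\Delta_r)$ at most, and is below $10^{-2}$ rad. One pulse per second is sufficient. Rare escapes of the communication ion to ground-level $F=4$ interrupt the attempts but do not harm the memory.

After a successful attempt, the entangled qubit must be moved into the memory states. Microwave transitions within ${}^2D_{5/2}$, as in Ref. [12], first take it to $|5,0\rangle_{5/2}$ and $|5,-1\rangle_{5/2}$. Two Raman $\pi$ pulses then exchange $|5,m\rangle_{5/2}\leftrightarrow|3,m\rangle$ for $m=0$ and $-1$. Their resonances are separated by 2.9 MHz. The pulses use $\pi$-polarized beams at 1788 and 1389 nm, detuned by $\Delta$ from ${}^2F^o_{5/2}$.

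The two beams act on the electron as $\Omega_1J_z$ and $\Omega_2(25/4-J_z^2)^{1/2}$. Their total strengths from the two states follow from Eqs. (3) and (5):

$$
S_1=\frac94+\frac{m^2}{15},\qquad S_2=\frac{13}{3}+\frac{m^2}{6}.
$$

Only $F'=4$ is reached from both states. Angular-momentum recoupling gives the squared matrix elements to it as $16(25-m^2)/275$ and $55(16-m^2)/336$. The two-photon Rabi frequency is thus $\Omega_1\Omega_2K/(2\Delta)$, where

$$
K^2=\frac{(25-m^2)(16-m^2)}{105}.
$$

For $\Omega_1^2S_1=\Omega_2^2S_2$, the scattering probability during a $\pi$ pulse is $\pi\Gamma\sqrt{S_1S_2}/(2K|\Delta|)$. The ratio $\sqrt{S_1S_2}/K$ is largest at $m=-1$, where it is below 1.75. The two pulses together therefore give

$$
P_{\rm transfer}\le5.5\,\Gamma/|\Delta|, \tag{18}
$$

which is $2\times10^{-6}$ at $\Delta=2\pi\times100$ GHz. A fast pulse does not resolve the $F=3$ sublevels, so the transfer relies on polarization purity, as well as on compensation of the Raman light shifts.

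The same pulses raise an idle ion from $|3,0\rangle$ to ${}^2D_{5/2}$, so the two ions exchange roles without being addressed. The initial configuration, with one ion in each level, can be prepared by a partial transfer and heralded by the fluorescence rate. After the second link succeeds, the communication qubit is left in $F=6$ and the Raman pulses retrieve the memory. Both qubits are then in ${}^2D_{5/2}$ for a Bell measurement.

**Table II.** Calculated memory errors for 10 s of storage during $10^4$ attempts, without spin echo. A random phase $\varphi$ contributes $\langle\varphi^2\rangle/4$. The noise levels are assumptions.

| Source | Error |
|---|---|
| Slow Gaussian field noise, 0.1 μT rms | $1.2\times10^{-5}$ |
| Transverse noise, 10 pT/$\sqrt{\text{Hz}}$ | $1.1\times10^{-5}$ |
| Fractional gradient drift of $10^{-4}$ | $3.3\times10^{-5}$ |
| Scattering of 1410-nm light | $2\times10^{-8}$ |
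| Ten repump pulses | $1\times10^{-5}$ |
| Light shifts calibrated to 1% | $5\times10^{-7}$ |
| Scattering during storage and retrieval | $4\times10^{-6}$ |
| Blackbody excitation at 77 K (300 K) | $10^{-13}$ ($4.6\times10^{-4}$) |
| **Total at 77 K (300 K)** | $7\times10^{-5}$ ($5\times10^{-4}$) |

Table II collects these results for an example link. Over the same 10 s, a ${}^2D_{5/2}$ qubit would decay with probability 0.49, even if no light were present.

## V. Conclusion

The ground level of ¹³⁹La²⁺ supports a clock qubit at 0.45 mT, with a second-order sensitivity of 0.0065 Hz/μT² and a radiative lifetime of hours at room temperature. It is nearly unaffected by the light that pumps, excites and reads out a neighboring ion of the same species. A two-ion La²⁺ node could therefore combine a long-lived memory with direct telecom emission, without a second species, individual addressing or frequency conversion.

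These are predictions, and Table II is not a complete node fidelity. It excludes imperfections of the control pulses, background-gas collisions and the two-ion gate, which we have not analyzed. The ion–photon errors of Ref. [12] are unchanged. The most useful next measurements are the ground-level quadrupole moment, the detuning in Eq. (17), and the field dependence in Eq. (9).
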